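\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The electric field between two spheres]{A Short Proof of the Asymptotic Formula for the Electric Field between Two Spherical Perfect Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electric field between two nearly touching perfect conductors may be very large. For two balls of arbitrary radii in three dimensions, Li, Wang and Xu proved an asymptotic formula for this field with an explicit blowup factor. We give a short, self-contained proof, with slightly smaller error terms. The image series for the field is never evaluated. The total image charge bounds the second derivatives of the potential, and the mean value theorem across the gap then determines the field.
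\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper, we give an elementary proof of the asymptotic formula of Li, Wang and Xu \cite[Theorem 1.1]{LWX} for the electric field in the narrow gap between two perfectly conducting balls of different radii in $\R^3$.

Questions of this kind arise in the damage analysis of fiber composites by Babu\v{s}ka et al.\ \cite{BASL}. For inclusions of finite and positive conductivity, the field stays bounded as the inclusions approach each other; see Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}. For perfect conductors at a distance of order $\e$, it generically grows like $\e^{-1/2}$ in two dimensions \cite{AKL,AKLLL,Y} and like $|\e\log\e|^{-1}$ in three dimensions \cite{BLY,LYun}. A recent survey is \cite{DY}.

To find the leading term of the field takes more work. Kang, Lim and Yun did so for two disks in \cite{KLY1} and for two equal balls in \cite{KLY2}, and Li, Wang and Xu \cite{LWX} treated unequal balls. The proofs in \cite{KLY2,LWX} cut a series of image charges into several ranges and compare it with a line integral, using delicate estimates for the individual charges. Lim and Yu \cite{LYu} had also treated unequal balls, by bispherical coordinates and the Euler--Maclaurin formula. They too pass from the series to an integral, and they obtain a finer expansion, valid in the whole exterior. For general convex inclusions in a bounded domain, the leading term was found by Li, Li and Yang \cite{LLY} through an iteration of local energy estimates, and for the $p$-Laplacian by Dong, Yang and Zhu \cite{DYZ} through a H\"older estimate for the gradient. In those results the blowup factor is expressed by the solution of a limit problem.

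We now fix the notation. Let $\n=(1,0,0)$, and let $D_i=B_{r_i}(\cc_i)$, $i=1,2$, where
\[
\cc_1=(r_1+\e)\n,\qquad \cc_2=-(r_2+\e)\n .
\]
After a reflection we may assume that $r_1\ge r_2$. Put $\Omega=\R^3\setminus\overline{D_1\cup D_2}$. Given a harmonic function $H$ in $\R^3$, let $u$ solve
\begin{equation}\label{eq u}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
u=\text{constant}&\text{on }\partial D_i,\ i=1,2,\\
\int_{\partial D_i}\partial_\nu u=0,& i=1,2,\\
u-H=O(|\x|^{-2})&\text{as }|\x|\to\infty,
\end{cases}
\end{equation}
where $\nu$ is the unit normal pointing out of $D_i$. We write
\[
\rho=\rho(\x)=\sqrt{x_2^2+x_3^2},\qquad \kappa=\frac1{r_1}+\frac1{r_2},\qquad a_i=\frac{r_i}{r_1+r_2}.
\]
By the \emph{gap} we mean the set of $\x\in\Omega$ with $\rho\le r_2/2$ and $-r_2<x_1<r_1$. Let
\[
\psi(a)=\sum_{k=0}^\infty\Big(\frac1{k+1}-\frac1{k+a}\Big),
\]
which is the digamma function plus the Euler--Mascheroni constant, and is negative for $0<a<1$. The blowup factor of \cite{LWX} is
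\begin{equation}\label{def Psi}
\Psi(r_1,r_2)=\frac{\psi(a_1)C^H_{\min}+\psi(a_2)C^H_{\max}}{\psi(a_1)+\psi(a_2)},
\end{equation}
where
\begin{align*}
C^H_{\min}&=\sum_{k=0}^\infty\left[\frac1{k+a_2}H\Big(\frac{\n}{\kappa(k+a_2)}\Big)-\frac1{k+1}H\Big(\frac{-\n}{\kappa(k+1)}\Big)\right],\\
C^H_{\max}&=\sum_{k=0}^\infty\left[\frac1{k+1}H\Big(\frac{\n}{\kappa(k+1)}\Big)-\frac1{k+a_1}H\Big(\frac{-\n}{\kappa(k+a_1)}\Big)\right].
\end{align*}
With the terms paired in this way, the series converge even if $H(\mathbf 0)\neq0$.

\begin{theorem}\label{thm}
There is an absolute constant $C$ with the following property. Let $L=\log(r_1/\e)$, and let $\e$ be so small that $L\ge C$ and $r_1L^{-2}\le r_2/2$. Then at every point of the gap with $\rho(\x)\le r_1L^{-2}$,
\begin{equation}\label{main}
\nabla u(\x)=\frac1L\,\frac{\Psi(r_1,r_2)+O(\sqrt\e)}{\e+\frac14\big(\frac1{r_1}+\frac1{r_2}\big)\rho(\x)^2}
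\Big(\n+\frac{r_1+r_2}{r_2}\,\eta(\x)\Big)+\nabla g(\x),
\end{equation}
where $|\eta(\x)|\le C/L$, and the function $g$ defined in \eqref{def g} satisfies
\begin{equation}\label{bound g}
\sup_\Omega|\nabla g-\nabla H|\le CK,\qquad K:=\max_{|\y|\le 7r_1}|\nabla H(\y)|.
\end{equation}
The term $O(\sqrt\e)$ is independent of $\x$, and its implied constant depends only on $r_1$, $r_2$ and $H$.
\end{theorem}

\begin{remark}\label{rem compare}
The formula in \cite[Theorem 1.1]{LWX} has the same $\Psi$ and $g$ and larger errors: it has $O(\sqrt\e|\log\e|)$ in the numerator, and $((r_1+r_2)/r_2)^2$ in front of $\eta$. We have made explicit two conventions which that statement needs.
\begin{enumerate}[(i)]
\item The point $\x$ lies between the balls and not behind them, as in the proof in \cite{LWX}.
\item Independence of the radii refers to lengths measured in units of the larger radius. If $r_1=1$, then $L=|\log\e|$, as written in \cite{LWX}, and \eqref{bound g} bounds $\nabla g$ on bounded sets independently of $\e$ and $r_2$. For other $r_1$ we have $|\log\e|/L=1-(\log r_1)/L$. So for small $\e$, \eqref{main} also holds with $|\log\e|$ in place of $L$ and with $|\eta|\le C(1+|\log r_1|)/|\log\e|$. Remark \ref{rem scale} shows that the dependence on the scale $r_1$ cannot be removed, either here or in \eqref{bound g}.
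\end{enumerate}
\end{remark}

\begin{remark}
The proof rests on one observation. Suppose that the radii are of order one. The potential $w$ with unit difference between the balls is generated by image charges of total size $O(L)$. They stay at a distance of order $\sigma=\sqrt\e+\rho$ from a segment crossing the gap, while the length of that segment is only of order $\sigma^2$. Hence $|\nabla^2w|=O(L\sigma^{-3})$ there, and $\nabla w$ is constant along the segment up to a relative error $O(L\sigma)$. For $\rho\le L^{-2}$ this is $O(1/L)$, the required accuracy. This replaces the comparison of the field with a line integral in \cite{KLY2,LWX,LYu}.

The idea of deducing the leading term from the oscillation of the gradient across the gap appears in \cite{DYZ}, where the oscillation is controlled by a Schauder theory for thin domains. Here it suffices to differentiate $1/|\x|$ twice. The other ingredients are known, and we include their proofs. The singular function and the identity \eqref{yun} are due to Yun \cite{Y}, and the decomposition \eqref{def g} is from \cite{KLY1,KLY2}. The image series is classical \cite{M} and was applied to this problem in \cite{LYun}; we parametrize it by hyperbolic functions, as in \cite{LYu}. Asymptotics of the charges and of the potential difference are in \cite{Le,LYu,LWX}. Radial barriers are standard, and were used for such problems in \cite{GN,CS}.
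\end{remark}

The paper is arranged as follows. In Section \ref{sec thm} we state four propositions and deduce Theorem \ref{thm} from them. They describe the singular function, its gradient in the gap, the potential difference of $u$, and the regular part $g$. They are proved in Sections \ref{sec w}--\ref{sec g}.

\section{Proof of Theorem \ref{thm}}\label{sec thm}

Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ are absolute. We assume throughout that $\kappa\e$ is less than a small absolute constant; this will follow from the hypotheses of Theorem \ref{thm}. Note that $1\le\kappa r_2\le2$.

The singular function $h$ is harmonic in $\Omega$, is constant on each sphere, is $O(|\x|^{-2})$ at infinity, and has fluxes $\int_{\partial D_i}\partial_\nu h=(-1)^{i+1}$. It is unique, because the difference of two such functions has zero Dirichlet energy by Green's formula. As in \cite{LWX}, define $g$ by
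\begin{equation}\label{def g}
u=Vw+g,\qquad V:=u|_{\partial D_1}-u|_{\partial D_2},\qquad w:=\frac{h}{h|_{\partial D_1}-h|_{\partial D_2}}.
\end{equation}

To describe $w$, define positive numbers $p,\xi_1,\xi_2,s$ by
\[
\sqrt{r_1^2+p^2}+\sqrt{r_2^2+p^2}=r_1+r_2+2\e,\qquad \sinh\xi_i=\frac p{r_i},\qquad s=\xi_1+\xi_2 .
\]
The first equation gives $p^2\le4\e(r_2+\e)$, so $(p/r_i)^2=O(\kappa\e)$. By Taylor's formula,
\begin{equation}\label{param}
p^2=\frac{4\e}{\kappa}\big(1+O(\kappa\e)\big),\quad \xi_i=\frac p{r_i}\big(1+O(\kappa\e)\big),\quad s=\kappa p\big(1+O(\kappa\e)\big).
\end{equation}
The point
\[
\oo:=\cc_1-(r_1\cosh\xi_1)\n=\cc_2+(r_2\cosh\xi_2)\n
\]
lies on the axis between the balls, so $|\oo|\le\e$. For $t\ne0$, let $m_t$ be the point mass of size $q_t$ at $\z_t$, where
\[
q_t=\frac p{|\sinh t|},\qquad \z_t=\oo+(p\coth t)\n .
\]
Define the finite signed measures
\[
\mu_1=\sum_{k=0}^\infty\big(m_{\xi_1+ks}-m_{-(k+1)s}\big),\qquad
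\mu_2=\sum_{k=0}^\infty\big(m_{-\xi_2-ks}-m_{(k+1)s}\big).
\]
Their total masses
\[
Q_i=\sum_{k=0}^\infty\big(q_{\xi_i+ks}-q_{(k+1)s}\big)
\]
are alternating series with decreasing terms, so $0<Q_i<q_{\xi_i}=r_i$. Finally, put
\begin{equation}\label{def mu}
\mu=\frac{Q_2\mu_1-Q_1\mu_2}{Q_1+Q_2},\qquad M=\mu(D_1).
\end{equation}

\begin{prop}\label{prop w}
We have $w(\x)=\int|\x-\z|^{-1}\,d\mu(\z)$ in $\Omega$. The measure $\mu$ has compact support in $D_1\cup D_2$, total mass zero, and total variation $2M$. Moreover,
\begin{equation}\label{est M}
2\kappa M=|\log(\kappa\e)|+O(1).
\end{equation}
\end{prop}

\begin{prop}\label{prop gap}
At every point of the gap, with $\sigma=\max\{p,\rho\}$,
\[
\Big(2\e+\frac{\kappa\rho^2}2\Big)\nabla w=\n+O\big(\kappa\sigma|\log(\kappa\e)|\big).
\]
\end{prop}

\begin{prop}\label{prop V}
We have $\kappa MV=\Psi(r_1,r_2)+O(\sqrt\e)$, where the implied constant depends only on $r_1$, $r_2$ and $H$.
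\end{prop}

\begin{prop}\label{prop g}
The function $g$ satisfies \eqref{bound g}.
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
Let $\Lambda=\kappa r_1=(r_1+r_2)/r_2$. By hypothesis $2\le\Lambda\le L^2$, so $\kappa\e=\Lambda e^{-L}$ is indeed small when $L$ is large. By \eqref{def g} and Proposition \ref{prop V},
\[
\nabla u-\nabla g=\frac1L\,\frac{\Psi(r_1,r_2)+O(\sqrt\e)}{\e+\kappa\rho^2/4}\cdot\frac{L}{2\kappa M}\cdot\Big(2\e+\frac{\kappa\rho^2}2\Big)\nabla w .
\]
By \eqref{est M}, $2\kappa M=L-\log\Lambda+O(1)$. Hence $L/(2\kappa M)$ is at most $2$ and equals $1+O(\Lambda/L)$. Next, $\kappa\rho\le\Lambda L^{-2}$ and $\kappa p\le C(\Lambda e^{-L})^{1/2}\le C\Lambda L^{-2}$. So Proposition \ref{prop gap} gives $(2\e+\kappa\rho^2/2)\nabla w=\n+O(\Lambda/L)$. This proves \eqref{main} with $|\eta|\le C/L$, and \eqref{bound g} is Proposition \ref{prop g}.
\end{proof}

\begin{remark}\label{rem scale}
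We explain the last sentence of Remark \ref{rem compare}. Take $r_1=r_2=r$ and $H=x_1$, so that $\Psi>0$. By the propositions,
\[
\partial_{x_1}(u-g)(\mathbf 0)=\frac{\Psi}{\e|\log\e|}\Big(1-\frac{\log r+O(1)}{|\log\e|}\Big)
\]
for all sufficiently small $\e$, with an absolute $O(1)$. So a term $\log r_1$ must enter $\eta$ if $L$ is replaced by $|\log\e|$.

Next take $H=x_1^2-x_2^2$. As $r_2$ and $\kappa\e$ tend to zero, \eqref{bound g} and compactness show that $g$ tends to the potential of a single uncharged ball, namely
\[
r_1^2+2r_1y_1\Big(1-\frac{r_1^3}{|\y|^{3}}\Big)+(y_1^2-y_2^2)\Big(1-\frac{r_1^5}{|\y|^{5}}\Big),\qquad \y=\x-r_1\n .
\]
Its gradient at $\x=\mathbf 0$ has length $r_1$. So no bound for $\nabla g$ near the origin is uniform as $r_1\to\infty$.
\end{remark}

\section{Proof of Proposition \ref{prop w}}\label{sec w}

The spheres $\partial D_1$ and $\partial D_2$ are given by $|\x-\z_a|=q_a$ with $a=\xi_1$ and $a=-\xi_2$, respectively. For $t\ge\xi_1$ we have $|\z_t-\cc_1|\le p(\coth\xi_1-1)=r_1e^{-\xi_1}$. In the same way, $|\z_t-\cc_2|\le r_2e^{-\xi_2}$ for $t\le-\xi_2$. Thus $\mu$ has compact support in $D_1\cup D_2$, and it is positive in $D_1$ and negative in $D_2$. Its total mass is zero by \eqref{def mu}, so its total variation is $2M$.

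Let $G_t(\x)=q_t/|\x-\z_t|$ be the potential of $m_t$, and set $G_0=1$. With $\y=\x-\oo$, the sphere $|\x-\z_a|=q_a$ has the equation $|\y|^2+p^2=2py_1\coth a$. On this sphere,
\[
\frac{p^2}{G_t^2}=p^2+(|\y|^2+p^2)\sinh^2t-2py_1\sinh t\cosh t
=p^2-2py_1\frac{\sinh t\,\sinh(a-t)}{\sinh a},
\]
and therefore $G_t=G_{a-t}$. So on $\partial D_1$ the potentials of $\mu_1$ and $\mu_2$ are
\[
\sum_{k=0}^\infty\big(G_{-ks}-G_{-(k+1)s}\big)=1\quad\text{and}\quad\sum_{k=0}^\infty\big(G_{(k+1)s}-G_{(k+1)s}\big)=0 .
\]
Likewise they are $0$ and $1$ on $\partial D_2$. Hence the potential of $\mu$ is constant on each sphere, and its value on $\partial D_1$ exceeds that on $\partial D_2$ by $1$. It is $O(|\x|^{-2})$ because $\mu$ has mass zero, and its flux through $\partial D_i$ is $(-1)^i4\pi M$ by Gauss's law. It therefore equals $-4\pi Mh$, and so it is $w$.

To prove \eqref{est M}, let $S=\sum_{k\ge1}q_{ks}$. Since $\mu_1(D_1)=S+Q_1$ and $\mu_2(D_1)=-S$,
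\[
0\le\kappa(M-S)=\frac{\kappa Q_1Q_2}{Q_1+Q_2}\le\kappa r_2\le2 .
\]
Since $1/\sinh t$ decreases and $s/\sinh s\le1$, the integral test gives
\[
\frac sp\,S=\int_s^\infty\frac{dt}{\sinh t}+O(1)=|\log s|+O(1).
\]
By \eqref{param}, $s/p=\kappa(1+O(\kappa\e))$ and $2|\log s|=|\log(\kappa\e)|+O(1)$. This proves \eqref{est M}.\qed

\section{Proof of Proposition \ref{prop gap}}\label{sec gap}

Fix $\x$ in the gap, and note that $\kappa\rho\le1$. Let $I$ be the segment through $\x$, parallel to $\n$, which joins the two spheres. Its length is
\begin{equation}\label{length}
d=2\e+\sum_{i=1}^2\Big(r_i-\sqrt{r_i^2-\rho^2}\Big)=\Big(2\e+\frac{\kappa\rho^2}2\Big)(1+\theta),\qquad 0\le\theta\le C\kappa^2\rho^2 .
\end{equation}
In particular $d\le C\kappa\sigma^2$, by \eqref{param}.

The segment $I$ meets the plane through $\oo$ perpendicular to $\n$, because $|\oo|\le\e$. All the charges lie on the axis, at distance at least $p$ from this plane. Hence
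\[
\operatorname{dist}(I,\operatorname{supp}\mu)\ge\max\{\rho,\,p-d\}\ge\sigma/2 .
\]
The last inequality is clear if $\rho\ge p$; otherwise $d\le C\kappa p^2\le p/2$, as $\kappa p$ is small. The Hessian of $1/|\x|$ has norm $2/|\x|^3$, so Proposition \ref{prop w} gives $|\nabla^2w|\le32M\sigma^{-3}$ on $I$. Thus the vector $\mathbf E=(E_1,E_2,E_3):=d\,\nabla w$ satisfies
\begin{equation}\label{osc}
|\mathbf E(\y)-\mathbf E(\y')|\le\frac{32Md^2}{\sigma^3}\le C\kappa^2M\sigma\le C\omega\quad\text{for }\y,\y'\in I,
\end{equation}
where $\omega:=\kappa\sigma|\log(\kappa\e)|\ge\kappa\rho$.

The values of $w$ at the ends of $I$ differ by $1$. By the mean value theorem, $E_1=1$ at some point of $I$, and so $E_1=1+O(\omega)$ on all of $I$. At the end of $I$ on $\partial D_1$, the vector $\mathbf E$ is normal to the sphere, since $w$ is constant there. So at that point
\[
\mathbf E=E_1\big(\n+O(\kappa\rho)\big)=\n+O(\omega).
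\]
By \eqref{osc}, $\mathbf E(\x)=\n+O(\omega)$ as well. Dividing by $1+\theta$ and using \eqref{length} completes the proof.\qed

\section{Proof of Proposition \ref{prop V}}\label{sec V}

In this section constants may depend on $r_1$, $r_2$ and $H$. By \eqref{param}, the numbers $p,\xi_1,\xi_2,s$ are then all comparable to $\sqrt\e$.

Green's formula in $\Omega$, applied to the decaying functions $u-H$ and $w$, gives
\[
\int_{\partial\Omega}(u\,\partial_\nu w-w\,\partial_\nu u)=\int_{\partial\Omega}(H\partial_\nu w-w\,\partial_\nu H).
\]
On each sphere $u$ and $w$ are constant and $u$ has no flux, so the left side is $-4\pi MV$. The potential of $\mu$ extends $w$ into the balls with $\Delta w=-4\pi\mu$, so the right side is $-4\pi\int H\,d\mu$. Therefore
\begin{equation}\label{yun}
MV=\int H\,d\mu=\frac{Q_2\int H\,d\mu_1-Q_1\int H\,d\mu_2}{Q_1+Q_2}.
\end{equation}
We claim that, for every $H$,
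\begin{equation}\label{moments}
\kappa\int H\,d\mu_1=C^H_{\min}+O(\sqrt\e),\qquad \kappa\int H\,d\mu_2=-C^H_{\max}+O(\sqrt\e).
\end{equation}
For $H\equiv1$ this says that $\kappa Q_1=-\psi(a_2)+O(\sqrt\e)$ and $\kappa Q_2=-\psi(a_1)+O(\sqrt\e)$. So the proposition follows from \eqref{yun}, \eqref{moments} and \eqref{def Psi}.

To prove \eqref{moments}, put $F(\tau)=|\tau|^{-1}H(\n/\tau)$. The definitions of $C^H_{\min}$ and $C^H_{\max}$ read
\begin{equation}\label{series}
\begin{aligned}
\kappa^{-1}C^H_{\min}&=\sum_{k=0}^\infty\big[F(r_1^{-1}+k\kappa)-F(-(k+1)\kappa)\big],\\
-\kappa^{-1}C^H_{\max}&=\sum_{k=0}^\infty\big[F(-r_2^{-1}-k\kappa)-F((k+1)\kappa)\big].
\end{aligned}
\end{equation}
For large $|\tau|$, the function $F(\tau)-H(\mathbf 0)/|\tau|$ is $O(\tau^{-2})$ and its derivative is $O(|\tau|^{-3})$. So the brackets, and their first derivatives in $(r_1^{-1},r_2^{-1})$, are locally uniformly $O(k^{-2})$. Both sums are thus locally Lipschitz in $(r_1^{-1},r_2^{-1})$.

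In the series for $\int H\,d\mu_1$ and $\int H\,d\mu_2$, replace each term $q_tH(\z_t)$ by $F(t/p)$. We obtain exactly the sums \eqref{series}, with $r_i^{-1}$ replaced by $\xi_i/p=r_i^{-1}+O(\e)$ and, accordingly, $\kappa$ by $s/p$. These differ from \eqref{series} by $O(\e)$. It remains to show that the replacement costs $O(\sqrt\e)$. By linearity it is enough to treat the two cases below. We use the function
\[
\varphi(t)=\frac1t-\frac1{\sinh t},
\]
which is smooth on $[0,\infty)$ and satisfies $0\le\varphi(t)\le Ct/(1+t^2)$ and $\int_0^\infty|\varphi'|<\infty$.

\smallskip
\noindent{\bf Case 1: $H\equiv1$.} The intervals $[\xi_i+ks,(k+1)s]$, $k\ge0$, are disjoint. So the cost is at most
\[
p\sum_{k=0}^\infty\big|\varphi(\xi_i+ks)-\varphi((k+1)s)\big|\le p\int_0^\infty|\varphi'|\le C\sqrt\e .
\]

\noindent{\bf Case 2: $H(\mathbf 0)=0$.} Every $t$ that occurs has $|t|\ge\xi_1$. Hence $\z_t$ and $p\n/t$ lie in a fixed ball, where $H$ is Lipschitz, and
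\[
|\z_t-p\n/t|\le\e+p\,|\coth t-1/t|\le Cp|t| .
\]
It follows that
\begin{align*}
|q_tH(\z_t)-F(t/p)|&\le q_t\,|H(\z_t)-H(p\n/t)|+p\,\varphi(|t|)\,|H(p\n/t)|\\
&\le Cp^2\Big(\frac t{\sinh t}+\frac{\varphi(|t|)}{|t|}\Big)\le\frac{Cp^2}{1+t^2}.
\end{align*}
The sum of this bound over an arithmetic progression of step $s$ is at most $Cp^2/s\le C\sqrt\e$. This proves \eqref{moments}.\qed

\section{Proof of Proposition \ref{prop g}}\label{sec g}

By \eqref{def g}, $g$ is harmonic in $\Omega$ and equals the same constant $c$ on both spheres, so it is smooth up to $\partial\Omega$. Also $g-H=O(|\x|^{-2})$. The constant $c$ lies between the minimum and the maximum of $H$ on $\partial\Omega$. Otherwise $g-H$ would have a strict sign on $\partial\Omega$, and the maximum principle would give $|g-H|\ge b/|\x-\cc_1|$ in $\Omega$ for some $b>0$, contrary to the decay.

Since $\e\le r_2/2$, the ball $U_1=B_{5r_1}(\cc_1)$ contains $U_2=B_{2r_2}(\cc_2)$ and lies in $B_{7r_1}(\mathbf 0)$. Hence $|H-c|\le10Kr_1$ in $U_1$, and the maximum principle gives $|g-H|\le10Kr_1$ in $\Omega$. Thus $|g-c|\le20Kr_1$ in $\Omega\cap U_1$. Because $g-c$ vanishes on \emph{both} spheres, we can compare it with the radial harmonic function of $D_1$ alone:
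\begin{equation}\label{bar1}
|g-c|\le25Kr_1\Big(1-\frac{r_1}{|\x-\cc_1|}\Big)\le25K\operatorname{dist}(\x,D_1)\quad\text{in }\Omega\cap U_1 .
\end{equation}
In $U_2$ we have $\operatorname{dist}(\x,D_1)\le4r_2$, so $|g-c|\le100Kr_2$ in $\Omega\cap U_2$. The same comparison for $D_2$ now gives
\begin{equation}\label{bar2}
|g-c|\le200Kr_2\Big(1-\frac{r_2}{|\x-\cc_2|}\Big)\le200K\operatorname{dist}(\x,D_2)\quad\text{in }\Omega\cap U_2 .
\end{equation}
By \eqref{bar1} and \eqref{bar2}, $|\nabla g|\le200K$ on $\partial\Omega$. The function $|\nabla g-\nabla H|$ is subharmonic in $\Omega$ and tends to zero at infinity. It is therefore at most $201K$ in $\Omega$.\qed

\end{document}
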